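\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\def\bA{\mathbb{A}}
\def\bC{\mathbb{C}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\bT{\mathbb{T}}
\def\bZ{\mathbb{Z}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\def\eps{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{eg}[prop]{Example}
\newtheorem{remark}[prop]{Remark}

\begin{document}

\title[Symplectic balls and invariant tori]{Symplectic balls in the complement of invariant tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the Gromov width of the complement of the KAM tori of an $\eps$-perturbation of an integrable twist map, a problem raised by Lazzarini, Marco and Sauzin. The gaps between the tori have thickness of order $\sqrt\eps$, but in dimension $2n\ge4$ they contain much larger balls. If the integrable part is quadratic with badly approximable coefficients, the width in a bounded region has order exactly $\eps^{1/2n}$, so that volume is the only obstruction up to a constant factor. On the whole phase space the width is infinite for every irrational quadratic form. We also treat non-quadratic integrable parts, and discrete families of product tori in $\bC^n$.
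\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\bT^n=\bR^n/\bZ^n$, and equip $\bA^n=\bT^n\times\bR^n$ with the symplectic form $\sum dI_j\wedge d\theta_j$. A convex function $h(I)$ defines the {\em integrable map} $(\theta,I)\mapsto(\theta+\nabla h(I),I)$, which preserves every torus $\bT^n\times\{I\}$. By KAM theory most of these tori survive an exact symplectic perturbation of size $\eps$: in a bounded region their complement has volume $O(\sqrt\eps)$ \cite{N,P,Sh}. A finer measure of the size of a set $U$ is its {\em Gromov width} $c_G(U)$, the supremum of those $s$ for which the ball $B^{2n}(s)=\{z\in\bC^n:\pi|z|^2<s\}$ embeds symplectically in $U$.

In this paper, we study the Gromov width of the complement of the invariant tori. The problem of determining it was raised by Lazzarini, Marco and Sauzin \cite{LMS}; see the accounts in \cite[Section 4.4]{S2} and \cite[Section 1]{Hi}. A wandering domain avoids the invariant tori, so an upper bound for this width would bound the capacity of all wandering domains at once. The volume estimate gives $O(\eps^{1/2n})$ in a bounded region, and nothing on all of $\bA^n$. One might hope for much more, because the gaps between the tori are only $O(\sqrt\eps)$ thick, and because Lagrangian sets can act as barriers to symplectic balls \cite{B}.

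The closest earlier work is due to Hind \cite{Hi}, who examined a model problem. For the union $\cL$ of the product tori in $\bC^2$ with integer actions, he computed $c_G(B^4(R)\setminus\cL)$ for $R\le5$ and $R=6$, and asked whether $c_G(\bC^2\setminus\cL)$ is finite. For near-integrable maps themselves we know of no upper bound beyond the volume estimate.

Our aim is to show that no such bound holds in general. To state the results, we fix a smooth function $h:\bR^n\to\bR$ whose Hessian is bounded and uniformly positive definite, with Legendre transform $\ell$. We also fix a function $W$ on $\bR^n\times\bR^n$ which is bounded in $C^2$ and satisfies $W(x+m,x'+m)=W(x,x')$ for $m\in\bZ^n$. For small $\eps>0$, let $\Phi_\eps$ be the exact symplectic map of $\bA^n$ with generating function
\begin{equation}\label{gen}
S(x,x')=\ell(x'-x)+\eps W(x,x').
\end{equation}
Finally we fix $\tau>n+1$ and an open ball $D\subset\bR^n$, and put $\bA_D=\bT^n\times D$. We write $\|\cdot\|$ for the distance, in the maximum norm, to the nearest integer point.

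\begin{defn}\label{def_tori}
An {\em invariant torus} is a $\Phi_\eps$-invariant Lagrangian graph
$$\Gamma=\{(\theta,p+\nabla u(\theta)):\theta\in\bT^n\},\qquad p\in\bR^n,\ u\in C^1(\bT^n).$$
We denote by $\cK_{\eps,\gamma}$ the union of the invariant tori which contain an orbit whose rotation vector $\rho$ satisfies
$$\|k\cdot\rho\|\ge\gamma|k|^{-\tau}\quad\text{for all }k\in\bZ^n\setminus\{0\}.$$
\end{defn}

Thus $\cK_{\eps,\gamma}$ contains the tori given by the KAM theorem, in which $\gamma$ may be taken as small as a constant times $\sqrt\eps$. Recall that $a\in\bR^{n-1}$ is {\em badly approximable} if $\inf_{q\ge1}q^{1/(n-1)}\|qa\|>0$, where $q$ runs over the integers. Such vectors exist for all $n\ge2$ \cite{Sch}. Here is the main result.

\begin{thm}\label{thmMain}
Let $n\ge2$, let $h(I)=\frac12I\cdot AI$ with $A$ symmetric and positive definite, and put $a=(A_{12},\ldots,A_{1n})/A_{11}$. Let $W$ be real-analytic. There are constants $c,C,\gamma_0>0$ such that the following hold for $C\sqrt\eps\le\gamma\le\gamma_0$.
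\begin{enumerate}[(1)]
\item If $A$ is not a real multiple of a rational matrix, then $c_G(\bA^n\setminus\cK_{\eps,\gamma})=\infty$.
\item If $a$ is badly approximable, then
$$c\,\gamma^{1/n}\le c_G(\bA_D\setminus\cK_{\eps,\gamma})\le C\gamma^{1/n}.$$
\item For almost every $A$ and every $\eta>0$, the estimate in (2) holds with the lower bound replaced by $c_\eta\gamma^{1/n+\eta}$, where $c_\eta>0$.
\end{enumerate}
\end{thm}

For $\gamma=C\sqrt\eps$ the width in (2) has order $\eps^{1/2n}$, and a single ball fills a fixed proportion of the complement of the tori. Analyticity is needed only for the upper bound. For a general integrable part the width is again much larger than the thickness of the gaps:

\begin{thm}\label{thmCurved}
Let $n\ge2$, and suppose that $h$ is not a polynomial of degree two on $D$. There are constants $c,C,\gamma_0>0$ such that
$$c_G(\bA_D\setminus\cK_{\eps,\gamma})\ge c\,\gamma^{2/3}\qquad\text{for }C\sqrt\eps\le\gamma\le\gamma_0.$$
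\end{thm}

A near-integrable map has other invariant tori besides those in $\cK_{\eps,\gamma}$, and they pinch the gaps to an exponentially small thickness. The next result shows that they do not restore an upper bound. For $V\in C^2(\bT^n)$ consider the map
\begin{equation}\label{kicked}
\Phi^V(\theta,I)=(\theta+AI',I'),\qquad I'=I+\nabla V(\theta),
\end{equation}
and let $\cT(V)$ be the union of {\em all} its invariant tori.

\begin{thm}\label{thmAll}
Let $n\ge2$, let $A$ and $a$ be as in Theorem \ref{thmMain}, and suppose that $0\in D$. Put $V_\eps=-\frac{\eps}{2\pi}\cos2\pi\theta_1$. The following hold for all sufficiently small $\eps>0$.
\begin{enumerate}[(1)]
\item If $a\notin\bQ^{n-1}$, then $c_G(\bA^n\setminus\cT(V))=\infty$ for every $V$ in a $C^2$-neighborhood of $V_\eps$.
\item If $a$ is badly approximable, then
$$c\,\eps^{1/2n}\le c_G(\bA_D\setminus\cT(V_\eps))\le C\eps^{1/2n},$$
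with $c,C>0$ independent of $\eps$.
\end{enumerate}
\end{thm}

In each proof the ball is placed in a single resonance zone. A resonance is a rational hyperplane in the space of frequencies, but in the space of actions it is usually irrational or curved. For flat zones we use the relation between Gromov width and lattice width found by Averkov, Hofscheier and Nill \cite{AHN}. The flexibility of irrational slabs in $T^*\bT^n$ was observed by Gong and Xue \cite{GX} and by Feng and Zhang \cite{FZ}, and is related to Polterovich's embedding described in \cite{Gu}. For curved zones we use shears, as Latschev, McDuff and Schlenk did in \cite{LMcS}. Theorem \ref{thmAll} needs one more step: a pinched zone is symplectomorphic to a slab with the same {\em mean} thickness, however narrow the pinch.

The shears also apply to Hind's model. For $P\subset(0,\infty)^n$, let $\cL_P\subset\bC^n$ be the union of the tori $\{\pi|z_j|^2=p_j,\ j=1,\ldots,n\}$ with $p\in P$.

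\begin{thm}\label{thmProd}
Let $n\ge2$, and let $P$ be a locally finite subset of $(0,\infty)^n$. Suppose that $p\mapsto v\cdot p$ is injective on $P$ for some $v\in\bZ^n\setminus\{0\}$. Then $c_G(B^{2n}(R)\setminus\cL_P)\ge c(v)R$ for all $R>0$, where $c(v)>0$ depends only on $v$. In particular $c_G(\bC^n\setminus\cL_P)=\infty$.
\end{thm}

\begin{remark}
Our results do not cover the case where $A$ is a multiple of a rational matrix, which includes $h=\frac12|I|^2$, and they do not decide Hind's question for the integer lattice. We also do not know whether the exponent in Theorem \ref{thmCurved} is ever sharp. As in Definition \ref{def_tori}, invariant tori always mean graphs, so the secondary tori inside resonance islands are not counted.
\end{remark}

In Section \ref{Review} we review twist maps and locate their invariant tori. Section \ref{zones} contains the embeddings and the proofs of Theorems \ref{thmMain} and \ref{thmCurved}. Theorem \ref{thmAll} is proved in Section \ref{standard}. In Section \ref{product} we prove Theorem \ref{thmProd} and comment on the rational case.

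\section{Near-integrable maps and their invariant tori}\label{Review}

Here we fix notation and collect the facts about twist maps and symplectic balls on which the proofs rely. Constants may depend on $n$, $h$, $W$, $\tau$ and $D$, but not on $\eps$ or $\gamma$.

\subsection{A brief review of twist maps}
The function (\ref{gen}) defines a lift $(x,I)\mapsto(x',I')$ of $\Phi_\eps$ to $\bR^n\times\bR^n$ through the equations
$$I=-\partial_1S(x,x'),\qquad I'=\partial_2S(x,x').$$
For small $\eps$ the maps $x'\mapsto-\partial_1S(x,x')$ and $x\mapsto-\partial_2S(x,x')$ have derivatives with uniformly positive definite symmetric part. They are therefore diffeomorphisms of $\bR^n$, and $\Phi_\eps$ is a well-defined diffeomorphism. The {\em rotation vector} of a lifted orbit $(x_j,I_j)$ is $\lim_{j\to\infty}(x_j-x_0)/j$, if the limit exists. The map (\ref{kicked}) corresponds to $h=\frac12I\cdot AI$ and $\eps W(x,x')=V(x)$.

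The next two lemmas are standard in Aubry--Mather theory. Estimates of the second kind go back to Herman \cite{He}; see also \cite{BKZ}. We give the proofs, since they are short.

\begin{lem}\label{HJ}
Let $\Gamma$ be the invariant torus defined by $p$ and $u$, and put $U(x)=p\cdot x+u(x)$. Let $g:\bR^n\to\bR^n$ be the homeomorphism induced by the lifted map on $\Gamma$. There is a constant $\alpha$ such that
\begin{equation}\label{sub}
U(x')-U(x)\le S(x,x')-\alpha,
\end{equation}
with equality if and only if $x'=g(x)$.
\end{lem}

\begin{proof}
Put $F(x,x')=S(x,x')+U(x)-U(x')$. By invariance of $\Gamma$, each of the equations $\partial_1F=0$ and $\partial_2F=0$ is equivalent to $x'=g(x)$. As $F(x,\cdot)$ tends to $+\infty$ at infinity, its minimum $\alpha(x)$ is attained exactly at $g(x)$. Hence
$$F(z,g(z))-F(x,g(z))\le\alpha(z)-\alpha(x)\le F(z,g(x))-F(x,g(x)).$$
Both outer terms are $o(|z-x|)$ as $z\to x$, because $F$ is $C^1$, $g$ is continuous and $\partial_1F(x,g(x))=0$. So $\alpha$ is constant.
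\end{proof}

\begin{lem}\label{Lip}
There is a constant $C_1$, depending only on $h$ and on a bound for the $C^2$-norm of $W$, with the following properties.
\begin{enumerate}[(1)]
\item For every invariant torus $\Gamma$, both $\sup|\nabla u|$ and the Lipschitz constant of $\nabla u$ are at most $C_1\sqrt\eps$.
\item If an orbit in $\Gamma$ has rotation vector $\rho$, then $|\rho-\nabla h(I)|\le C_1\sqrt\eps$ for all $(\theta,I)\in\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x_0,\ldots,x_N=x$ be an orbit of $g$, and let $z\in\bR^n$. Sum (\ref{sub}) along each of the two sequences $x_j\pm(j/N)z$, and subtract twice the sum of the equalities along $(x_j)$. Since $\ell$ and $W$ have bounded second derivatives, we get
$$u(x+z)+u(x-z)-2u(x)\le C(1/N+N\eps)|z|^2.$$
An orbit starting at $x$, together with the sequences $x_j\pm(1-j/N)z$, gives the same bound for the negative of the left-hand side. Take $N=\lceil\eps^{-1/2}\rceil$. Then all mollifications of $u$ have Hessian of norm $O(\sqrt\eps)$, so $\nabla u$ has Lipschitz constant $O(\sqrt\eps)$. As $\nabla u$ is periodic and vanishes somewhere, (1) follows.

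Along an orbit we have $x_{j+1}-x_j=\nabla h\big(I_j+\eps\,\partial_1W(x_j,x_{j+1})\big)$. By (1), $|I_j-I|=O(\sqrt\eps)$ for every $(\theta,I)\in\Gamma$. Averaging over $j$ gives (2).
\end{proof}

\subsection{KAM tori and resonance zones}
We use the KAM theorem only through the following measure estimate. It is due to Neishtadt \cite{N} and P\"oschel \cite{P} for flows; see Shang \cite{Sh} for maps.

\begin{thm}[\cite{N,P,Sh}]\label{KAM}
If $h$ and $W$ are real-analytic, then there are $C,\gamma_0>0$ such that $\vol(\bA_D\setminus\cK_{\eps,\gamma})\le C\gamma$ whenever $C\sqrt\eps\le\gamma\le\gamma_0$.
\end{thm}

For $k\in\bZ^n\setminus\{0\}$ and $m\in\bZ$, define the {\em resonance zone}
$$Z_{k,m}=\big\{I\in\bR^n:|k\cdot\nabla h(I)-m|<\tfrac12\gamma|k|^{-\tau}\big\}.$$

\begin{cor}\label{free}
If $\gamma\ge2C_1|k|^{\tau+1}\sqrt\eps$, then $\bT^n\times Z_{k,m}$ is disjoint from $\cK_{\eps,\gamma}$.
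\end{cor}

\begin{proof}
Suppose that an invariant torus meets $\bT^n\times Z_{k,m}$ and contains an orbit with rotation vector $\rho$. By Lemma \ref{Lip},
$$|k\cdot\rho-m|<\tfrac12\gamma|k|^{-\tau}+C_1|k|\sqrt\eps\le\gamma|k|^{-\tau}.$$
So $\rho$ violates the condition in Definition \ref{def_tori}.
\end{proof}

\subsection{Balls and simplices}
The ball $B^{2n}(s)$ has volume $s^n/n!$, so
\begin{equation}\label{volume}
c_G(U)\le(n!\vol U)^{1/n}.
\end{equation}
Let $\Delta(s)=\{I:I_j>0,\ \sum I_j<s\}$. All our embeddings start from Traynor's construction.

\begin{prop}[\cite{T,S1}]\label{Traynor}
For $s'<s$, the ball $B^{2n}(s')$ embeds symplectically in $(0,1)^n\times\Delta(s)$.
\end{prop}

For $M\in GL_n(\bZ)$ and $b\in\bR^n$, the map $(\theta,I)\mapsto((M^T)^{-1}\theta,MI+b)$ is a symplectomorphism of $\bA^n$. So $c_G(\bT^n\times\Omega)$ is unchanged by such {\em integral affine} transformations of $\Omega\subset\bR^n$.

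\section{Symplectic balls in resonance zones}\label{zones}

\subsection{Flat zones}
For a compact convex body $K=-K$ in $\bR^n$ put
$$w(K)=\min_{v\in\bZ^n\setminus\{0\}}\ \max_{I\in K}\ v\cdot I.$$
This is half the lattice width of $K$. The following lemma is a symmetric version of the flatness bound in \cite{AHN}.

\begin{lem}\label{flatness}
There is a constant $c_n>0$ such that $c_G(\bT^n\times K)\ge c_nw(K)$ for all such $K$.
\end{lem}

\begin{proof}
The number $w(K)$ is the first successive minimum of the polar body of $K$. By Mahler's transference theorem, the last successive minimum $\lambda_n$ of $K$ satisfies $\lambda_nw(K)\le(n!)^2$. Moreover $\bZ^n$ has a basis $b_1,\ldots,b_n$ contained in $n\lambda_nK$. See \cite[Chapters V and VIII]{C} for both facts. With $s=1/(n\lambda_n)$, the body $K$ therefore contains the simplex with vertices $0,sb_1,\ldots,sb_n$. Its interior is an integral affine image of $\Delta(s)$, and Proposition \ref{Traynor} applies.
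\end{proof}

For $a=(a_2,\ldots,a_n)\in\bR^{n-1}$, put $\xi=(1,a)$ and
$$K_a(\delta,r)=\{I:|\xi\cdot I|\le\delta,\ |I_j|\le r\text{ for }j\ge2\}.$$

\begin{prop}\label{flat}
Let $0<\delta\le r$.
\begin{enumerate}[(1)]
\item If $a\notin\bQ^{n-1}$ and $\delta$ is fixed, then $c_G(\bT^n\times K_a(\delta,r))\to\infty$ as $r\to\infty$.
\item If $\sigma>0$ and $\inf_{q\ge1}q^\sigma\|qa\|>0$, then there is $c=c(a,\sigma)>0$ such that
$$c_G(\bT^n\times K_a(\delta,r))\ge c\,\delta^{\sigma/(1+\sigma)}r^{1/(1+\sigma)}.$$
\end{enumerate}
\end{prop}

\begin{proof}
We have $v\cdot I=v_1(\xi\cdot I)+\sum_{j\ge2}(v_j-v_1a_j)I_j$. The maximum of this function on $K_a(\delta,r)$ is $\delta|v_1|+r\sum_{j\ge2}|v_j-v_1a_j|$. Separating the cases $v_1=0$ and $|v_1|=q\ge1$, we obtain
\begin{equation}\label{width}
w(K_a(\delta,r))\ge\min\Big\{r,\ \inf_{q\ge1}\big(\delta q+r\|qa\|\big)\Big\}.
\end{equation}
By Lemma \ref{flatness} it is enough to bound the right-hand side from below.

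In case (1), fix $Q\ge1$. The terms with $q\ge Q$ are at least $\delta Q$. The finitely many other terms tend to infinity with $r$, because $\|qa\|>0$. As $Q$ is arbitrary, (1) follows.

In case (2), choose $c_0\in(0,1]$ with $\|qa\|\ge c_0q^{-\sigma}$ for all $q$, and put $Q=(r/\delta)^{1/(1+\sigma)}$. If $q\ge Q$, then $\delta q\ge\delta Q$. If $q<Q$, then $r\|qa\|\ge c_0rQ^{-\sigma}=c_0\delta Q$. Also $r\ge\delta Q$. So the right-hand side of (\ref{width}) is at least $c_0\delta Q$, which is the required bound.
\end{proof}

\subsection{Proof of Theorem \ref{thmMain}}

The upper bounds in (2) and (3) follow from Theorem \ref{KAM} and (\ref{volume}). For each lower bound we select one zone $Z_{k,m}$, with $k$ and $m$ independent of $\eps$ and $\gamma$. We then enlarge $C$ so that Corollary \ref{free} applies to it.

For (1), we claim that for some $k\in\bZ^n$ the vector $Ak$ is not a real multiple of a rational vector. Otherwise $Ae_i=\lambda_ir_i$ with $\lambda_i\neq0$ and $r_i\in\bQ^n$, and the $r_i$ form a basis of $\bQ^n$. Since $A(e_1+e_i)=\lambda_1r_1+\lambda_ir_i$ is also a multiple of a rational vector, each $\lambda_i/\lambda_1$ is rational. Then $A/\lambda_1$ is a rational matrix, contrary to the assumption.

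Fix such a $k$. After permuting the coordinates, $Ak$ is a nonzero multiple of $(1,a')$ with $a'\notin\bQ^{n-1}$. The zone
$$Z_{k,0}=\{I:|Ak\cdot I|<\tfrac12\gamma|k|^{-\tau}\}$$
contains $K_{a'}(\delta,r)$ for some $\delta>0$ and all $r$. Proposition \ref{flat}(1) proves (1).

For (2) and (3), choose $I_*\in D$ such that $(AI_*)_1=m/N$ with $m\in\bZ$ and $N$ a positive integer. Let $k=Ne_1$. Then
$$k\cdot\nabla h(I)-m=NA_{11}\,\xi\cdot(I-I_*),\qquad\xi=(1,a).$$
Put $\delta=\gamma/(4A_{11}N^{\tau+1})$. For a fixed small $r>0$ and all small $\gamma$, we have
$$I_*+K_a(\delta,r)\subset D\cap Z_{k,m}.$$
If $a$ is badly approximable, Proposition \ref{flat}(2) applies with $\sigma=1/(n-1)$. In this case $\sigma/(1+\sigma)=1/n$, which proves (2). By the Borel--Cantelli lemma, almost every $a$ satisfies the hypothesis of Proposition \ref{flat}(2) for all $\sigma>1/(n-1)$. This proves (3). \qed

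\begin{eg}
Let $n=2$ and $h=\frac12(I_1^2+2\sqrt2\,I_1I_2+3I_2^2)$, so that $a=\sqrt2$. For every analytic $W$ and $\gamma=C\sqrt\eps$, the complement of $\cK_{\eps,\gamma}$ has Gromov width of order $\eps^{1/4}$ in $\bA_D$, and infinite Gromov width in $\bA^2$.
\end{eg}

\subsection{Curved zones}
A simplex need not be straight in order to carry a ball. The following shear is of the kind used in \cite{LMcS}. We write $I=(t,z)\in\bR\times\bR^{n-1}$.

\begin{lem}\label{shear}
Let $Q\subset\bR^{n-1}$ be a translate of $(0,s)^{n-1}$, and let $f:Q\to\bR$ be smooth. Then
$$c_G\big(\bT^n\times\{(t,z):z\in Q,\ f(z)<t<f(z)+s\}\big)\ge s.$$
\end{lem}

\begin{proof}
Write $\theta=(\theta_1,\vartheta)$. On $(0,1)\times\bT^{n-1}\times(0,s)\times Q$ consider the map
$$(\theta_1,\vartheta,t,z)\mapsto\big(\theta_1,\ \vartheta-\theta_1\nabla f(z),\ t+f(z),\ z\big).$$
It is symplectic, since $df\wedge d\theta_1=\sum_jdz_j\wedge d(\theta_1\partial_jf)$. It is injective as a map to $\bA^n$: the image point determines $\theta_1\in(0,1)$ and $z$, and hence also $t$ and $\vartheta\in\bT^{n-1}$. The domain contains a translate of $(0,1)^n\times\Delta(s)$, so Proposition \ref{Traynor} applies.
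\end{proof}

\begin{prop}\label{curved}
Let $G$ be a smooth function on $D$, let $I_*\in D$, and let $v\in\bZ^n$ be primitive. Suppose that at $I_*$ we have
$$G=0,\qquad dG\neq0,\qquad\partial_vG=0,\qquad\partial_v^2G\neq0.$$
Then there is $c>0$ such that $c_G(\bT^n\times\{I\in D:|G(I)|<\delta\})\ge c\,\delta^{2/3}$ for all small $\delta>0$.
\end{prop}

\begin{proof}
After an integral affine transformation, and possibly a change of the sign of $G$, we may assume that $I_*=0$, $v=e_1$ and $\partial_t^2G(0)>0$. We have $\partial_zG(0)\neq0$ and $G(t,0)=O(t^2)$. So the implicit function theorem gives a curve $z(t)=O(t^2)$ with $G(t,z(t))=0$.

Put $\varphi=\delta^{1/3}$, and consider the box
$$\varphi/2\le t\le2\varphi,\qquad|z-z(\varphi)|_\infty\le\varphi^2.$$
On it, $\partial_tG=t\,\partial_t^2G(0)+O(\varphi^2)$. Hence there are constants $b,B,L>0$ such that, for small $\delta$, we have on the box
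$$b\varphi\le\partial_tG\le B\varphi,\qquad|G(\varphi,z)|\le L\,|z-z(\varphi)|_\infty.$$
Fix $c\in(0,1)$ with $Lc<b/2$ and $Bc<1$. Put $s=c\varphi^2$ and $Q=z(\varphi)+(0,s)^{n-1}$. For $z\in Q$ we have $|G(\varphi,z)|<b\varphi^2/2$. So $G(\cdot,z)$ has a unique zero $f(z)$ in $(\varphi/2,3\varphi/2)$, and $f$ is smooth. If $f(z)<t<f(z)+s$ and $\delta$ is small, then $(t,z)$ lies in the box and
$$0<G(t,z)\le B\varphi s<\varphi^3=\delta.$$
Lemma \ref{shear} now gives the lower bound $s=c\,\delta^{2/3}$.
\end{proof}

\subsection{Proof of Theorem \ref{thmCurved}}

Choose $I_0\in D$ at which the symmetric trilinear form $T=D^3h(I_0)$ is nonzero. Write $\langle\cdot,\cdot\rangle$ for the inner product $D^2h(I_0)$.

We first find $k,v\in\bR^n$ with $\langle k,v\rangle=0$ and $T(k,v,v)\neq0$. Suppose there are none. Then for any orthonormal pair $e,e'$ we have
$$0=T(e-e',e+e',e+e')=T(e,e,e)-T(e',e',e').$$
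Replacing $e'$ by $-e'$ shows that $T(e,e,e)=0$. As $n\ge2$, this applies to every unit vector $e$. So $T=0$, a contradiction.

Next we make these data rational. Consider the map
$$F_{k,v}:D\to\bR^2,\qquad F_{k,v}(I)=\big(k\cdot\nabla h(I),\ D^2h(I)(k,v)\big).$$
At $I_0$, its derivative along $v$ is $(0,T(k,v,v))$, and its derivative along $k$ has first entry $\langle k,k\rangle\neq0$. So it is a submersion at $I_0$. Fix a small neighborhood $D'\subset D$ of $I_0$. For all $(k',v')$ near $(k,v)$, the function $D^3h(k',v',v')$ has no zero on $D'$. By the implicit function theorem, $F_{k',v'}(D')$ also contains a fixed neighborhood of $F_{k,v}(I_0)=(k\cdot\nabla h(I_0),0)$. We may thus choose rational vectors $k',v'$, a rational number $m$ and a point $I_*\in D'$ with $F_{k',v'}(I_*)=(m,0)$.

After rescaling, $k'$ and $m$ are integral and $v'$ is a primitive integer vector. The function $G=k'\cdot\nabla h-m$ then satisfies the hypotheses of Proposition \ref{curved} at $I_*$ in the direction $v'$. Taking $\delta=\frac12\gamma|k'|^{-\tau}$ gives
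$$c_G\big(\bT^n\times(D\cap Z_{k',m})\big)\ge c\,\gamma^{2/3}.$$
Corollary \ref{free} completes the proof. \qed

\section{The standard map and the set of all invariant tori}\label{standard}

Throughout this section $h=\frac12I\cdot AI$ and $\xi=(1,a)$. The letters $x$ and $y$ now denote the scalar functions
$$x=\theta_1,\qquad y=(AI)_1=A_{11}\,\xi\cdot I,$$
and we put $\kappa=A_{11}\eps$. The map $\Phi^{V_\eps}$ preserves $I_2,\ldots,I_n$, and it acts on $(x,y)$ by the {\em standard map}
\begin{equation}\label{std}
y'=y+\kappa\sin2\pi x,\qquad x'=x+y'.
\end{equation}
On $\bR^2$, the points $(0,0)$ and $(1,0)$ are hyperbolic fixed points of (\ref{std}). We need the following consequence of Lazutkin's splitting formula, which was proved by Gelfreich.

\begin{thm}[\cite{Ge}]\label{split}
For all sufficiently small $\kappa>0$, the branch of the unstable manifold of $(0,0)$ which starts in $\{x>0\}$ and the branch of the stable manifold of $(1,0)$ which starts in $\{x<1\}$ have a point of transverse intersection.
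\end{thm}

\subsection{Invariant circles}
By an {\em invariant circle} we mean an invariant graph $y=\psi(x)$ of (\ref{std}), with $\psi$ continuous and $1$-periodic. The first lemma is an instance of the principle that global solutions of a Hamilton--Jacobi equation inherit its continuous symmetries; compare \cite{M}.

\begin{lem}\label{project}
The image of an invariant torus of $\Phi^{V_\eps}$ under $(x,y)$ is an invariant circle.
\end{lem}

\begin{proof}
We use the notation of Lemma \ref{HJ}. It suffices to show that $u$ depends only on $\theta_1$. For $s\in\{0\}\times\bR^{n-1}$ we have $S(\theta+s,\theta'+s)=S(\theta,\theta')$. So by (\ref{sub}) the function
$$E_s(\theta)=S(\theta,g(\theta))-\alpha-U(g(\theta)+s)+U(\theta+s)$$
is non-negative. By the case of equality in (\ref{sub}), $E_s=\phi_s-\phi_s\circ g$, where $\phi_s=u(\cdot+s)-u$.

Let $\mu$ be a probability measure on $\bT^n$ which is invariant under the map induced by $g$. Then $\int E_s\,d\mu=0$, so $E_s$ vanishes on the support of $\mu$. For $\theta$ in this support, Lemma \ref{HJ} gives $g(\theta+s)=g(\theta)+s$ for all $s$. Hence
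$$\nabla U(\theta+s)=-\partial_1S(\theta+s,g(\theta)+s)=\nabla U(\theta).$$
Thus $s\mapsto u(\theta+s)$ is affine and periodic, and so $\partial_ju(\theta)=0$ for $j\ge2$.

Every orbit closure in $\bT^n$ supports such a measure. For $j\ge2$ the function $\partial_ju=I_j-p_j$ is constant on orbit closures. So it vanishes identically.
\end{proof}

\begin{lem}\label{circles}
For all sufficiently small $\kappa>0$, every invariant circle $y=\psi(x)$ has the following properties.
\begin{enumerate}[(1)]
\item The function $\psi$ has no zero.
\item If $\psi>0$, then $\psi>\sqrt\kappa/6$ on $[1/4,3/8]$.
\end{enumerate}
\end{lem}

\begin{proof}
The map induced on the circle lifts to an increasing homeomorphism $g$ of $\bR$ with $\psi(g(x))=g(x)-x$. Its orbits satisfy
\begin{equation}\label{orbit}
y_j=x_j-x_{j-1},\qquad y_{j+1}-y_j=\kappa\sin2\pi x_j.
\end{equation}

(1) If $\psi$ has a zero, then $g$ has a fixed point. The set of fixed points is $1$-periodic, and by (\ref{orbit}) it lies in $\frac12\bZ$. Let $x_-<x_+$ be consecutive fixed points. Using the symmetry $(x,y)\mapsto(-x,-y)$ of (\ref{std}), we may assume that $g(x)>x$ on $(x_-,x_+)$. An orbit in this interval has $y_j>0$, and $(x_j,y_j)\to(x_\pm,0)$ as $j\to\pm\infty$. By (\ref{orbit}), $\sin2\pi x$ must then be positive just to the right of $x_-$ and negative just to the left of $x_+$. So $x_-$ and $x_+$ are consecutive integers, which we take to be $0$ and $1$.

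Let $\Lambda$ be the graph of $\psi$ over $(0,1)$. The backward orbit of a point of $\Lambda$ near $(0,0)$ stays near $(0,0)$. So an initial arc of $\Lambda$ lies in the local unstable manifold, and is an initial arc of the unstable branch in Theorem \ref{split}. Both $\Lambda$ and this branch are the union of the forward images of that arc, so they coincide. In the same way $\Lambda$ coincides with the stable branch. The two branches are then the same embedded arc, which contradicts Theorem \ref{split}.

(2) Let $x_0\in[1/4,3/8]$ and $y_0=\psi(x_0)$. As $\kappa$ is small, we may assume that $y_0<1/16$. Since $\psi>0$, we have $x_j\to-\infty$ as $j\to-\infty$. Let $N\ge0$ be maximal with $x_{-N}\ge1/8$. For $-N\le j\le-1$ we have $x_j\in[1/8,3/8]$, and hence $y_{j+1}-y_j\ge\kappa/2$. It follows that $y_{-N}<1/16$, so $x_{-N}=x_{-N-1}+y_{-N}<3/16$. It also follows that
$$y_{j+1}^2-y_j^2\ge\frac\kappa2\,y_{j+1}=\frac\kappa2(x_{j+1}-x_j).$$
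Summing over $j$ gives $y_0^2\ge\frac\kappa2(x_0-x_{-N})\ge\kappa/32>\kappa/36$.
\end{proof}

\begin{lem}\label{gap}
For each sufficiently small $\eps>0$, there are $\delta_0>0$ and a $C^2$-neighborhood $\mathcal{U}$ of $V_\eps$ such that $\cT(V)$ is disjoint from $\{|y|\le\delta_0\}$ for all $V\in\mathcal{U}$.
\end{lem}

\begin{proof}
Otherwise there are potentials $V_i\to V_\eps$ in $C^2$, invariant tori $\Gamma_i$ of $\Phi^{V_i}$, and points $\zeta_i\in\Gamma_i$ with $y(\zeta_i)\to0$. For $m\in\{0\}\times\bZ^{n-1}$, the translation $I\mapsto I+A^{-1}m$ commutes with every $\Phi^V$ and preserves $y$. So we may assume that the sequence $\zeta_i$ is bounded. By Lemma \ref{Lip}(1) and the Arzel\`a--Ascoli theorem, a subsequence of the graphs $\Gamma_i$ converges uniformly to a Lagrangian graph. The limit is an invariant torus of $\Phi^{V_\eps}$ which meets $\{y=0\}$. This contradicts Lemmas \ref{project} and \ref{circles}(1).
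\end{proof}

\subsection{Proof of Theorem \ref{thmAll}}

The set $\{|y|\le\delta_0\}$ contains $\bT^n\times K_a(\delta_0/A_{11},r)$ for every $r$. So (1) follows from Lemma \ref{gap} and Proposition \ref{flat}(1).

The upper bound in (2) follows from Theorem \ref{KAM} with $\gamma=C\sqrt\eps$ and from (\ref{volume}), because $\cK_{\eps,\gamma}\subset\cT(V_\eps)$.

For the lower bound, choose a smooth positive $1$-periodic function $\beta$ such that
$$\beta\le\frac{\sqrt\kappa}6\ \text{ everywhere},\qquad\beta\le\delta_0\ \text{ outside }\Big[\frac14,\frac38\Big]+\bZ,\qquad\delta:=\int_0^1\beta\ge\frac{\sqrt\kappa}{100}.$$
This is possible however small $\delta_0$ is. Fix a small $r>0$, independent of $\eps$, and put
$$\mathcal{R}=\{(\theta,I):0<y<\beta(\theta_1),\ |I_j|\le r\text{ for }j\ge2\}.$$
For small $\eps$ this set lies in $\bA_D$. By Lemmas \ref{project}, \ref{circles} and \ref{gap}, it is disjoint from $\cT(V_\eps)$.

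We straighten $\mathcal{R}$ by moving the points of $\bT^n$ in the direction $\xi$. Put
$$X(x)=\frac1\delta\int_0^x\beta,\qquad\chi(\theta)=\theta+\big(X(\theta_1)-\theta_1\big)\xi.$$
Since $X(x)-x$ is periodic and $X'>0$, the map $\chi$ is a diffeomorphism of $\bT^n$. It satisfies $D\chi\,\xi=X'(\theta_1)\xi$ and $D\chi\,e_j=e_j$ for $j\ge2$. Its cotangent lift
$$(\theta,I)\mapsto(\chi(\theta),\hat I),\qquad\hat I=(D\chi(\theta)^T)^{-1}I,$$
is therefore a symplectomorphism of $\bA^n$ with
$$\xi\cdot\hat I=\frac{\delta}{\beta(\theta_1)}\,\xi\cdot I,\qquad\hat I_j=I_j\quad(j\ge2).$$
It maps $\mathcal{R}$ onto
$$\bT^n\times\{\hat I:0<A_{11}\,\xi\cdot\hat I<\delta,\ |\hat I_j|\le r\text{ for }j\ge2\},$$
which contains a translate of $\bT^n\times K_a(\delta/(4A_{11}),r)$. Proposition \ref{flat}(2) with $\sigma=1/(n-1)$ gives $c_G(\mathcal{R})\ge c\,\delta^{1/n}$. As $\delta\ge\sqrt{A_{11}\eps}/100$, the proof is complete. \qed

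\begin{remark}
The ball has to pass through the pinch. On $\{0<\theta_1<1\}$, the pairs $(\theta_1,\xi\cdot I)$ and $(\theta_j-a_j\theta_1,I_j)$, $j\ge2$, are symplectic coordinates. In these coordinates $\mathcal{R}\setminus\{\theta_1=0\}$ lies in the product of $T^*\bT^{n-1}$ with a planar region of area $O(\sqrt\eps)$. By the non-squeezing theorem \cite{Gr}, applied in the universal cover, its Gromov width is only $O(\sqrt\eps)$.
\end{remark}

\section{Product tori}\label{product}

\subsection{Proof of Theorem \ref{thmProd}}

Action-angle coordinates identify $\bT^n\times\Delta(R)$ with an open subset of $B^{2n}(R)$, in which $\cL_P$ is the part lying over $P$. We may assume that $v$ is primitive, and choose integral linear coordinates on $\bR^n$ in which $v\cdot I$ is the last coordinate $I_n$. In these coordinates the simplex $\Delta(R)$ contains a closed cube of side $3s$, where $s=c(v)R$. After a translation this cube is $[0,3s]^n$.

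The cube contains finitely many points of $P$, and their last coordinates are distinct. So there is a smooth function $f:\bR\to[0,2s]$ such that, for each of these points $p$,
$$f(p_n)=\begin{cases}0&\text{if }p_1\ge3s/2,\\2s&\text{if }p_1<3s/2.\end{cases}$$
The set
$$\{I:f(I_n)<I_1<f(I_n)+s,\ 0<I_j<s\text{ for }j\ge2\}$$
lies in the cube and contains no point of $P$. Lemma \ref{shear} gives $c_G(B^{2n}(R)\setminus\cL_P)\ge s$. \qed

\begin{eg}\label{lattice}
For $\lambda>0$ let $P_\lambda=\{(k,\lambda l):k,l\in\bZ_{>0}\}$. If $\lambda$ is irrational, Theorem \ref{thmProd} applies with $v=(1,1)$. Thus $c_G(B^4(R)\setminus\cL_{P_\lambda})\ge cR$, with $c>0$ independent of $\lambda$ and $R$.
\end{eg}

\subsection{Comments on the rational case}

Hind's set $\cL$ is $\cL_{P_1}$. Inside a fixed ball, Example \ref{lattice} gives arbitrarily small deformations of $\cL$ whose complements have width at least $cR$. So if $c_G(\bC^2\setminus\cL)$ is finite, this cannot be proved by an obstruction which depends continuously on the actions of the tori.

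The situation is similar when $h=\frac12I\cdot AI$ with $A$ rational. Each zone $Z_{k,m}$ is then a slab with rational normal, and non-squeezing shows that $c_G(\bT^n\times Z_{k,m})=O(\gamma)$. A ball of much larger capacity could not lie over a single zone. We do not know whether such balls exist.

\end{document}
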